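\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Polynomial values modulo primes]{An elementary proof of Shao's
theorem on polynomial values modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How few values can a polynomial $f\in\Z[x]$ of degree $d$ take modulo a
typical prime? Shao proved that the mean of $p/|f(\F_p)|$ is at most the
number of divisors of $d$, and deduced that an inverse sieve conjecture
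would improve Gallagher's larger sieve. We prove both results without the
Lang--Weil estimate, the Noether--Ostrowski irreducibility theorem or the
Chebotarev density theorem. The proof uses an auxiliary polynomial of
Stepanov type, built once in characteristic zero and then reduced modulo
each prime.
\end{abstract}

\maketitle

\section{Introduction}

Write $[N]=\{1,\dots,N\}$, let $\tau(d)$ count the positive divisors of $d$,
and reserve the letter $p$ for primes. By Gallagher's larger sieve
\cite{Gal71}, a set $X\subset[N]$ that meets at most $(\alpha+o(1))p$ residue
classes modulo each $p$ has at most $N^{\alpha+o(1)}$ elements. The squares
attain this bound when $\alpha=1/2$. For smaller $\alpha$ the natural
candidates are value sets of polynomials of higher degree, and Shao
\cite{Sha15} showed that these meet too many classes. For $f\in\Z[x]$ put
$\alpha_p(f)=|f(\F_p)|/p$.

\begin{theorem}[Value sets on average; Shao]\label{thm:poly}
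For every $f\in\Z[x]$ of degree $d\ge1$, the following limits exist and
satisfy
\[
\lim_{Q\to\infty}\frac1{\pi(Q)}\sum_{p\le Q}\alpha_p(f)^{-1}\le\tau(d),
\qquad
\lim_{Q\to\infty}\frac1{\pi(Q)}\sum_{p\le Q}\alpha_p(f)\ge\frac1{\tau(d)}.
\]
\end{theorem}

The inverse sieve conjecture predicts that a large set missing many residue
classes has much in common with the value set of a polynomial. A uniform
version of Theorem \ref{thm:poly} then leads to the following bound.

\begin{theorem}[Conditional improvement of the larger sieve; Shao]
\label{thm:sieve}
Suppose that Conjecture \ref{conj:inverse} holds. Given
$\alpha,\epsilon\in(0,1)$, let $d$ be the least positive integer such that
$\tau(d)\ge(1-\epsilon)/\alpha$. Then every $X\subset[N]$ with
$|X\bmod p|\le(\alpha+o(1))p$ for all $p$ satisfies
$|X|\ll_{\alpha,\epsilon}N^{1/d}$.
\end{theorem}

Here $o(1)$ is a fixed function of $p$ tending to zero, on which the implied
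constant may also depend. These are Theorems 1.4 and 1.5 of \cite{Sha15}; we
follow the numbering of the arXiv version. Our purpose is to give simpler
proofs of both.

The proof in \cite{Sha15} takes the standard route to averaging point counts
over primes (compare \cite{Ser12} and \cite[\S2.5]{BDN22}). Noether's
irreducibility forms and Gelfond's height inequality show that the components
of $f(x)=f(y)$ stay absolutely irreducible modulo most primes. The Lang--Weil
estimate counts their points, and an effective Chebotarev theorem averages the
counts. The existence of the limits rests on Cohen's formula for $\alpha_p(f)$
\cite{Coh70}. Theorem \ref{thm:sieve} appeals in addition to Walsh's work on
the determinant method \cite{Wal15}.

We use none of these results. Beyond basic algebra, we need only two textbook
facts. The first is B\'ezout's inequality: coprime polynomials $u,v$ in two
variables have at most $\deg u\deg v$ common zeros, counted with multiplicity.
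The second is the prime number theorem for a fixed modulus: each reduced class
modulo $d$ contains $(1+o(1))\pi(Q)/\phi(d)$ primes up to $Q$. All the point
counting on curves is done by Lemma \ref{lem:key}, whose proof takes about a
page.

Several ideas are borrowed. The passage to $f(x)=f(y)$, the use of its leading
form $y^d-x^d$, the orbit count and the iteration of the inverse sieve
conjecture come from \cite{Sha15}. Counting points with an auxiliary
polynomial is the method of Stepanov \cite{Ste69}, developed by Schmidt
\cite{Sch76}, Bombieri \cite{Bom74}, and St\"ohr and Voloch \cite{SV86}.
Turning upper bounds into asymptotics on a Galois cover is a step of
\cite{Bom74}. Lemma \ref{lem:values} is a variant of Konyagin's bound for
polynomial congruences \cite{Kon79}; see also \cite{BR98}. A different
elementary substitute for Lang--Weil, giving lower bounds for infinitely many
primes, is due to Bodin, D\`ebes and Najib \cite{BDN22}.

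The simplification comes from building the auxiliary polynomial \emph{before}
reducing modulo $p$. This is possible because an error of $\epsilon p$ is
acceptable, so its degree need not grow with $p$. Irreducibility is then used
only in characteristic zero, and we never have to show that it survives
reduction.

Section \ref{sec:statements} reduces Theorem \ref{thm:poly} to two statements,
which are proved in Sections \ref{sec:average} and \ref{sec:limit}. Section
\ref{sec:sieve} proves Theorem \ref{thm:sieve}. Section \ref{sec:remarks},
which is not needed for either theorem, shows that adding Weil's bound
recovers Shao's asymptotic formula over number fields.

\section{Statement of results and proof strategy}\label{sec:statements}

For $f\in\Z[x]$ define
\[
m_p(f)=p^{-1}\,\#\{(x,y)\in\F_p^2:f(x)=f(y)\}.
\]

\begin{theorem}[Uniform bound for the number of solutions]\label{thm:uniform}
Let $f\in\Z[x]$ have degree $d\ge1$ and coefficients of absolute value at most
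$H$, where $H\ge2$. For every $\epsilon>0$ there is a positive integer
$E\le H^{O_{d,\epsilon}(1)}$ such that
\[
\sum_{p\le Q,\ p\nmid E}m_p(f)\le(\tau(d)+\epsilon)\pi(Q)
\qquad\text{for all }Q\ge Q_0(d,\epsilon).
\]
\end{theorem}

\begin{proposition}[Asymptotic periodicity]\label{prop:periodic}
For every $f\in\Z[x]$ of degree $d\ge1$ there is a real function $\beta$ on
$(\Z/d\Z)^\times$ such that $\alpha_p(f)=\beta(p)+o(1)$ as $p\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:poly} from these two statements]
We have $\alpha_p(f)\ge1/d$ for large $p$, so both limits exist by Proposition
\ref{prop:periodic} and the prime number theorem modulo $d$. Cauchy--Schwarz
over the fibres of $f$ gives $\alpha_p(f)^{-1}\le m_p(f)$. Hence Theorem
\ref{thm:uniform} gives the first inequality on letting $\epsilon\to0$. By
Cauchy--Schwarz again, the product of the two limits is at least $1$.
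\end{proof}

Here is the idea behind both statements. Take an absolutely irreducible plane
curve of degree $e$ over a number field. Linear algebra provides a polynomial
$P(x,y,X,Y)$, of degree about $n$ in $(X,Y)$, that vanishes to order about
$en$ when the two points $(x,y)$ and $(X,Y)$ of the curve come together.
Modulo $p$, the polynomial $P(x,y,x^p,y^p)$ has degree about $np$ and vanishes
to order about $en$ at the $\F_p$-points of the curve. So there are at most
about $e\cdot np/(en)=p$ such points, unless it vanishes on a whole component.
To exclude this, note that on the square of the curve $P$ divides its norm
$R(x,X)\ne0$. For large $p$, the polynomial $R(x,x^p)$ has the same
coefficients as $R$. One nonzero coefficient therefore controls all the primes
at which this step fails.

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:average}

Let $L$ be a number field with ring of integers $\OO$. Degree means total
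degree. A polynomial $g(x,y)$ of degree $e\ge1$ is \emph{monic} if its
coefficient of $y^e$ is $1$. Taking the remainder on division by such a $g$,
with respect to $y$, does not increase the degree. An automorphism $\sigma$ of
$L$ acts on coefficients, and we write $g^\sigma$ for the image of $g$.

The \emph{size} of a polynomial over $\OO$ is the largest absolute value of a
conjugate of a coefficient. Given $H\ge2$, call a polynomial \emph{small} if
it has degree $O(1)$ and size at most $H^{O(1)}$. Smallness is preserved by
$O(1)$ additions, multiplications, differentiations and divisions with
remainder by small monic polynomials. In particular it is preserved by
determinants of bounded order.

For Theorem \ref{thm:uniform} we need the next lemma only with $q=p$,
$\delta=1$ and $\psi=y$, when it counts the zeros of $g$ in $\F_p^2$. The
general case has the same proof.

\begin{lemma}[Point count]\label{lem:key}
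Let $g,\psi\in\OO[x,y]$ and $\delta\in\OO[x]$ have degree at most $D$ and size
at most $H$, with $g$ monic and absolutely irreducible. Let $\sigma$ be an
automorphism of $L$ and let $\epsilon>0$. There is a positive integer
$E\le H^{O_{L,D,\epsilon}(1)}$ with the following property. Let $q>1$ be a
power of a prime $p\nmid E$, and let $a\mapsto\bar a$ be a ring homomorphism
$\OO\to\Fb$ with $\overline{\sigma a}=\bar a^{\,q}$ for all $a$. Then at most
$(1+\epsilon)q$ points $(x,y)\in\F_q\times\Fb$ satisfy
\begin{equation}\label{eq:points}
\bar g(x,y)=0,\qquad\bar\delta(x)\ne0,\qquad
\bar\delta(x)\,y^q=\bar\psi(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Let $e=\deg g$. Fix $n\ge2$ so large that $M=en-1$ satisfies
$e(n+e)/M\le1+\epsilon/2$. Let $\partial=g_y\partial_x-g_x\partial_y$, so that
$\partial g=0$.

\smallskip
\emph{Step 1: the auxiliary polynomial.} We look for a nonzero
\[
P(x,y,X,Y)=\sum_{0\le i<n}\ \sum_{0\le j<e}a_{ij}(x,y)X^iY^j
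\]
over $\OO$, with $\deg_xa_{ij}<T$ and $\deg_ya_{ij}<e$, such that
\begin{equation}\label{eq:linear}
\sum_{i,j}(\partial^ka_{ij})\,x^i\psi^j\delta^{e-j}\equiv0\pmod g
\qquad(0\le k<M).
\end{equation}
There are $(M+1)eT$ unknown coefficients. Each left side has degree less than
$T+C$, where $C=(M+1)e+n+eD$. Its remainder modulo $g$ thus has at most
$e(T+C)$ coefficients, and \eqref{eq:linear} is a system of at most $Me(T+C)$
homogeneous linear equations. With $T=MC+1$ there are more unknowns than
equations. The system has small coefficients, so Cramer's rule gives a small
solution $P\ne0$.

\smallskip
\emph{Step 2: its norm.} The ring
\[
S=\OO[x,y,X,Y]\big/\big(g(x,y),\,g^\sigma(X,Y)\big)
\]
is free over $\OO[x,X]$, with basis $y^jY^k$ for $0\le j,k<e$. In particular
$P\ne0$ in $S$. Moreover $S$ is a domain, since the absolutely irreducible
polynomial $g^\sigma(X,Y)$ stays irreducible over the fraction field of
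$\OO[x,y]/(g)$. Multiplication by $P$ on $S$ therefore has a nonzero
determinant $R\in\OO[x,X]$, and $R$ is small. By the Cayley--Hamilton theorem
$P$ divides $R$ in $S$, that is,
\begin{equation}\label{eq:norm}
R(x,X)\in\big(P,\ g(x,y),\ g^\sigma(X,Y)\big).
\end{equation}
The discriminant $\Delta(x)$ of $g$ with respect to $y$ is also small and
nonzero. Choose nonzero coefficients $r_0$ of $R$ and $r_1$ of $\Delta$, and
set
\[
E=C_1!\,\big|N_{L/\Q}(r_0r_1)\big|,
\]
where $C_1=O(1)$ is a sufficiently large integer. Then $E\le H^{O(1)}$. If
$p\nmid E$, then $\bar R\ne0$, $\bar\Delta\ne0$ and $p>C_1\ge\max(M,\deg R)$.

\smallskip
\emph{Step 3: reduction.} Put $\Phi(x,y)=\bar P(x,y,x^q,y^q)$. Since
$\overline{g^\sigma}(x^q,y^q)=\bar g(x,y)^q$, it follows from \eqref{eq:norm}
that
\[
\bar R(x,x^q)\in(\Phi,\bar g).
\]
As $q>\deg R$, distinct monomials of $R$ give distinct powers of $x$, so
$\bar R(x,x^q)\ne0$. A common factor of $\Phi$ and $\bar g$ is therefore a
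polynomial in $x$ alone, and is constant because $\bar g$ is monic. Thus
$\Phi$ and $\bar g$ are coprime.

Let $(x_0,y_0)\in\F_q\times\Fb$ satisfy \eqref{eq:points}. In characteristic
$p$ the derivation $\partial$ kills $x^q$ and $y^q$, so
$\partial^k\Phi=\sum(\partial^k\bar a_{ij})x^{iq}y^{jq}$. At $(x_0,y_0)$ we
have $x^q=x$ and $y^q=\bar\psi/\bar\delta$. Hence \eqref{eq:linear} gives
\[
(\partial^k\Phi)(x_0,y_0)=0\qquad(0\le k<M).
\]
Discard the $O(1)$ points with $\bar\Delta(x_0)=0$. At any other point
$\bar g_y\ne0$, so the curve $\bar g=0$ is smooth there, $t=x-x_0$ is a local
parameter, and $\partial$ acts as a unit times $d/dt$. Such an operator lowers
any order of vanishing between $1$ and $p-1$ by exactly one. Thus $\Phi$
vanishes on the curve to order at least $M$ at each of these points. By
B\'ezout's inequality the total number of points is at most
\[
\frac{e\deg\Phi}{M}+O(1)\le\frac{e(n+e)}{M}\,q+O(1)\le(1+\epsilon)q,
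\]
where the last step uses $q>C_1$.
\end{proof}

Let $\mu_d$ be the group of $d$th roots of unity, and let $\zeta$ generate it.

\begin{lemma}[Components]\label{lem:factors}
Suppose that $\zeta\in L$, and let $f\in\OO[x]$ be monic of degree $d$ and
size at most $H$. Then $f(y)-f(x)=g_1\cdots g_r$, where the $g_i\in\OO[x,y]$
are monic, absolutely irreducible and of size $O_d(H^d)$. Their leading forms
are $\prod_{\xi\in B_i}(y-\xi x)$ for a partition $B_1,\dots,B_r$ of $\mu_d$.
\end{lemma}

\begin{proof}
Factor over $\overline\Q$. The leading forms multiply to $y^d-x^d$, so we can
scale the factors to be monic, and we obtain the partition. An automorphism of
$\overline\Q/L$ permutes the $g_i$ and fixes their leading forms, which are
distinct. Hence $g_i\in L[x,y]$. The roots of $g_i$ as a polynomial in $y$ are
integral over $\OO[x]$, which is integrally closed, so $g_i\in\OO[x,y]$.

Finally, take any embedding of $L$ in $\mathbb C$. For $|x|=1$ every root $z$
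of $f(z)=f(x)$ is $O_d(H)$. Thus $g_i(x,y)=O_d(H^d)$ on the torus $|x|=|y|=1$,
and the same bound holds for its Fourier coefficients.
\end{proof}

Now take $L=\Q(\zeta)$, so that $\OO=\Z[\zeta]$. For $a\in(\Z/d\Z)^\times$ let
$\sigma_a$ be the automorphism $\zeta\mapsto\zeta^a$. For each $p\nmid d$ fix
a homomorphism $\OO\to\Fb$. It satisfies $\overline{\sigma_pz}=\bar z^{\,p}$
for all $z$, since this holds for $z=\zeta$.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If $f$ has leading coefficient $\ell$, replacing it by $\ell^{d-1}f(x/\ell)$
changes neither $m_p(f)$ nor $\alpha_p(f)$ for $p\nmid\ell$. We may therefore
assume that $f$ is monic, at the cost of replacing $H$ by $H^d$ and
multiplying $E$ by $|\ell|$.

Factor $f(y)-f(x)$ by Lemma \ref{lem:factors}. The automorphism $\sigma_a$
permutes the $g_i$, and permutes the blocks $B_i$ in the same way. Let
$c(a)\le d$ be the number of $g_i$ that it fixes. By Burnside's lemma, the
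mean of $c$ is the number of orbits of blocks. This is at most the number of
orbits of $(\Z/d\Z)^\times$ on $\mu_d$, which is $\tau(d)$.

Apply Lemma \ref{lem:key} to every pair $(g_i,\sigma_a)$, with $\delta=1$,
$\psi=y$ and $\eta=\epsilon/(2\tau(d))$ in place of $\epsilon$. Let $E$ be $d$
times the product of the resulting integers, and let $p\nmid E$.

A solution $(x,y)\in\F_p^2$ of $f(x)=f(y)$ is a zero of some $\bar g_i$.
Taking $p$th powers shows that it is also a zero of the reduction of
$g_i^{\sigma_p}$. If $g_i^{\sigma_p}\ne g_i$, then two factors of $f(y)-f(x)$
vanish there, so $f'(y)=0$. As $p\nmid d$, there are at most $d^2$ such
solutions. Each of the $c(p)$ fixed factors has at most $(1+\eta)p$ zeros.
Therefore
\[
m_p(f)\le(1+\eta)c(p)+d^2/p.
\]
By the prime number theorem modulo $d$, the sum over $p\le Q$ with $p\nmid E$
is at most $(\tau(d)+\epsilon/2+o(1))\pi(Q)$. The $o(1)$ is uniform in $f$
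because $0\le c\le d$.
\end{proof}

\section{Proof of Proposition \ref{prop:periodic}}\label{sec:limit}

We keep $L=\Q(\zeta)$ and again assume that $f$ is monic. Implied constants in
this section may depend on $f$. Let $y_1,\dots,y_d$ be the roots of $f(y)-x$
in an algebraic closure of $L(x)$. Put
\[
A=\OO[x,y_1,\dots,y_d],\qquad F=L(x,y_1,\dots,y_d),\qquad e=[F:L(x)].
\]
The extension $F/\Q(x)$ is Galois. Let $\Gamma_a$ be the set of the $e$
elements of its Galois group that extend $\sigma_a$. We show that $\beta(a)$
can be taken to be the proportion of $\gamma\in\Gamma_a$ that fix some $y_i$.

We first find a plane model. Choose a primitive element $\theta=\sum c_iy_i$
of $F/L(x)$ with $c_i\in\Z$, and let $g\in\OO[x,y]$ be its minimal polynomial.
Substitute $x=u^{-d}$ and $y=z/u$. The equation $f(y)=x$ becomes
$u^df(z/u)=1$, which reduces to $z^d=1$ modulo $u$. By Hensel's lemma it has
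$d$ roots in $L[[u]]$. We may thus regard $F$ as a subfield of $L((u))$, with
all $y_i\in u^{-1}L[[u]]$.

This has two consequences. First, the coefficient of $y^{e-k}$ in $g$ has
degree at most $k/d$ in $x$, so $g$ is monic of degree $e$. Second, $g$ is
absolutely irreducible. Indeed, if $L'/L$ is finite and Galois, then
$\Gal(L'/L)$ acts on $L'((u))$ fixing $x$ and $\theta$. It therefore fixes the
minimal polynomial of $\theta$ over $L'(x)$, which must equal $g$.

Let $\delta\in\OO[x]\setminus\{0\}$ be the product of the discriminants of $g$
and $f(y)-x$ with respect to $y$. Since $A$ is integral over the integrally
closed ring $\OO[x]$, the usual property of the discriminant gives
$\delta A\subset\OO[x,\theta]$. In particular, for each $\gamma$ we can write
$\delta\cdot\gamma\theta=\psi_\gamma(x,\theta)$ with $\psi_\gamma\in\OO[x,y]$.

Let $p$ be large, and put
\[
\Omega=\{(x_0,y_0)\in\F_p\times\Fb:\ \bar g(x_0,y_0)=0,\
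\bar\delta(x_0)\ne0\}.
\]
There are exactly $e$ points above each $x_0$ with $\bar\delta(x_0)\ne0$, so
$|\Omega|=ep+O(1)$. Because $A\subset\OO[x,\theta,1/\delta]$, each point
extends the reduction on $\OO$ to a homomorphism $\varphi:A\to\Fb$ with
$\varphi(x)=x_0$ and $\varphi(\theta)=y_0$. Now $y_0^p$ is a root of
\[
\overline{g^{\sigma_p}}(x_0,Y)
=\prod_{\gamma\in\Gamma_p}\big(Y-\varphi(\gamma\theta)\big).
\]
Assign to the point one $\gamma\in\Gamma_p$ with $y_0^p=\varphi(\gamma\theta)$.
This splits $\Omega$ into $e$ classes $\Omega_\gamma$. Lemma \ref{lem:key}
with $\psi=\psi_\gamma$ gives $|\Omega_\gamma|\le(1+o(1))p$. The $e$ sizes add
up to $ep+O(1)$, so each of them equals $(1+o(1))p$.

For a point of $\Omega_\gamma$, the homomorphisms $b\mapsto\varphi(b)^p$ and
$b\mapsto\varphi(\gamma b)$ agree on $\zeta$, $x$ and $\theta$, and do not
kill $\delta$. Hence they agree on $A$. The elements $\varphi(y_i)$ are the
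$d$ distinct roots of $f(y)=x_0$, so $\varphi(y_i)\in\F_p$ if and only if
$\gamma y_i=y_i$. Thus $x_0\in f(\F_p)$ if and only if $\gamma$ fixes some
$y_i$. Counting the points of $\Omega$ above $f(\F_p)$ gives
\[
e\,|f(\F_p)|=e\beta(p)p+o(p),
\]
as required. \qed

\section{The inverse sieve conjecture and the larger sieve}\label{sec:sieve}

Say that $F\in\Q[x]$ has \emph{height at most $H$} if $F=F^*/A$, where
$A\le H$ is a positive integer and $F^*\in\Z[x]$ has size at most $H$. The
following is Conjecture 4.1 of \cite{Sha15}.

\begin{conjecture}[Inverse sieve]\label{conj:inverse}
For each $\eta>0$ there is a constant $C$ with the following property. Suppose
that $X\subset[N]$ satisfies
\[
\sum_{p\le Q}\frac{|X\bmod p|}{p}\le(1-\eta)\pi(Q)
\qquad\text{for all }Q\ge N^\eta.
\]
Then either $|X|\le CN^\eta$, or $|X\cap f([N])|\ge|X|/C$ for some
$f\in\Q[x]$ of height at most $N^C$ with $2\le\deg f\le C$.
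\end{conjecture}

The next lemma takes the place of the determinant method. As usual,
$\omega(b)$ is the number of primes dividing $b$.

\begin{lemma}[Integer values]\label{lem:values}
Let $F\in\Q[x]$ have degree $D\ge1$, and let $b$ be the denominator of its
leading coefficient in lowest terms. Then $W=\{n\in\Z:F(n)\in[N]\}$ satisfies
\[
|W|\ll_DN^{1/D}+D^{\omega(b)}.
\]
In particular, if $b\le N^C$ then $|W|\ll_{D,C}N^{1/D}$.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_D$ be the roots of $F$. For $n\in W$ we have
$\prod_i|n-\theta_i|\le bN$. Hence $W$ lies in $D$ intervals of length
$2(bN)^{1/D}$.

Next let $p^k\,\|\,b$ with $k\ge1$. Extend $|\cdot|_p$ to $\overline\Q$ and
put $\rho=p^{-k/D}$. For $n\in W$ we have $|F(n)|_p\le1$, which says that
$\prod_i|n-\theta_i|_p\le\rho^D$. There are two cases.
\begin{enumerate}
\item Every $n\in W$ has $|n-\theta_i|_p<\rho$ for some $i$. Two integers with
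the same $i$ are congruent modulo $p^{\lfloor k/D\rfloor+1}$. So $W$ lies in
at most $D$ classes to this modulus, of total density at most
$Dp^{-(k+1)/D}=Dp^{-1/D}\rho$.
\item Some $n_0\in W$ has $|n_0-\theta_i|_p\ge\rho$ for all $i$. Then equality
holds for all $i$. Every $n\in W$ is within $\rho$ of a root, and hence of
$n_0$. So $W$ lies in one class modulo $p^{\lceil k/D\rceil}$, of density at
most $\rho$.
\end{enumerate}
By the Chinese remainder theorem, $W$ lies in at most $D^{\omega(b)}$
progressions of total density at most
\[
b^{-1/D}\prod_{p<D^D}Dp^{-1/D}\ll_Db^{-1/D}.
\]
Counting their members in the $D$ intervals proves the first claim. The second
follows from the bound $D^{\omega(b)}\ll_{D,\kappa}b^\kappa$, valid for every
$\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
We may assume that $N$ is large and that $|X|>N^{1/d}$. Put
$\eta=\min(\epsilon/4,1/(2d))$. We consider pairs $(F,Y)$, where $F\in\Q[x]$
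has degree $D=O(1)$ and height at most $N^{O(1)}$, and
\[
Y\subset[N],\qquad|Y|\gg|X|,\qquad F(Y)\subset X.
\]
The first pair is $F(x)=x$, $Y=X$. We show that if $D<d$, there is another
pair whose degree is at least $2D$.

Write $F=F^*/A$ as in the definition of height, and let $\nu_p(r)$ count the
solutions of $F^*(x)=r$ in $\F_p$. Since $F^*$ maps $Y$ into the dilate $AX$,
Cauchy--Schwarz gives
\[
\frac{|Y\bmod p|}{p}\le\frac1p\sum_{r\in AX\bmod p}\nu_p(r)
\le\Big(\frac{|X\bmod p|}{p}\Big)^{1/2}m_p(F^*)^{1/2}.
\]
Apply Theorem \ref{thm:uniform} to $F^*$ with $\epsilon/3$ in place of
$\epsilon$. Only $O(\log N)$ primes divide $E$. For $Q\ge N^\eta$, a second
use of Cauchy--Schwarz yields
\[
\sum_{p\le Q}\frac{|Y\bmod p|}{p}
\le\big((\alpha+o(1))(\tau(D)+\epsilon/3)\big)^{1/2}\pi(Q)+O(\log N).
\]
As $D<d$, we have $\alpha\tau(D)<1-\epsilon$. The right side is therefore at
most $(1-\epsilon/3+o(1))\pi(Q)\le(1-\eta)\pi(Q)$. Since $|Y|\gg N^{2\eta}$,
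Conjecture \ref{conj:inverse} supplies a polynomial $f$ with
$|Y\cap f([N])|\gg|Y|$. The new pair is $F\circ f$ together with
$\{n\in[N]:f(n)\in Y\}$.

After at most $\lceil\log_2d\rceil$ steps we reach a pair with $D\ge d$. Lemma
\ref{lem:values} now gives $|X|\ll|Y|\ll N^{1/D}\le N^{1/d}$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

Shao obtains Theorem \ref{thm:poly} from an asymptotic formula for $f(x)=f(y)$
over number fields \cite[Theorem 2.1]{Sha15}. That formula is in turn derived
from one for arbitrary hypersurfaces, which we neither need nor reprove. The
formula for $f(x)=f(y)$, with its error term, does follow quickly from Lemmas
\ref{lem:key} and \ref{lem:factors} if we admit two classical results.
\begin{itemize}
\item Weil's bound (see \cite{Sch76}): an absolutely irreducible polynomial of
degree at most $d$ in $\F_q[x,y]$ has $q+O_d(\sqrt q)$ zeros in $\F_q^2$.
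\item Landau's prime ideal theorem (see \cite[Chapter 8]{MV07}): a fixed
number field has $\operatorname{li}(Q)+O(Qe^{-c\sqrt{\log Q}})$ prime ideals
of norm at most $Q$, for some $c>0$.
\end{itemize}

Let $K$ be a number field and let $f\in\OO_K[x]$ have degree $d\ge1$. Let
$s(f)$ count the irreducible factors of $f(y)-f(x)$ over $K$, and let $h(f)$
be the absolute logarithmic projective height of the coefficients of $f$. For
a prime ideal $\pp$, divide $f(y)-f(x)$ by a coefficient of least $\pp$-adic
valuation, and let $N(\pp)m_\pp(f)$ be the number of its zeros modulo $\pp$.
Then $m_\pp(f)\le d$. The division matters only when $f$ is constant modulo
$\pp$. Some such convention is needed for a uniform statement, as $f=px+1$
with $Q=p$ shows.

\begin{proposition}[The asymptotic formula; Shao]
For $Q\ge2$,
\[
\sum_{N(\pp)\le Q}m_\pp(f)=s(f)\sum_{N(\pp)\le Q}1
+O\big(Qe^{-c\sqrt{\log Q}}+h(f)\big),
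\]
where $c>0$ and the implied constant depend only on $K$ and $d$.
\end{proposition}

\begin{proof}
Scale $f$ to be monic, let $b$ be the norm of the denominator ideal of its
coefficients, and replace $f$ by $b^df(x/b)$. This preserves $s(f)$, and
preserves $m_\pp(f)$ for $\pp\nmid b$. The new polynomial is monic and
integral. Both its size and $b$ are at most $H$, where $\log H\ll1+h(f)$ in
terms of the original height.

Factor $f(y)-f(x)$ over $L=K(\zeta)$ by Lemma \ref{lem:factors}. Apply Lemma
\ref{lem:key} to each $g_i$ with $\sigma=1$, $\delta=1$, $\psi=y$ and
$\epsilon=1/2$. Discard the $O(\log H)$ primes $\pp$ that divide $bd$ or one
of the resulting integers.

Let $\PP$ be a prime of $L$ above a remaining $\pp$. The reduction $\bar g_i$
modulo $\PP$ is squarefree, since its leading form is. If it had two factors
over $\Fb$, then by Weil and B\'ezout it would have at least $(2+o(1))q$ zeros
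in $\F_q^2$ for suitable large powers $q$ of $N(\PP)$. Lemma \ref{lem:key}
allows only $3q/2$. So $\bar g_i$ is absolutely irreducible.

As in Section \ref{sec:average}, only $O(1)$ points over $\OO_K/\pp$ lie on
two factors, or on a factor moved by the Frobenius element
$\sigma_\pp\in\Gal(L/K)$. Weil's bound now gives
\[
m_\pp(f)=\#\{i:g_i^{\sigma_\pp}=g_i\}+O(N(\pp)^{-1/2}).
\]
The $g_i$ fall into $s(f)$ orbits under the abelian group $\Gal(L/K)$.
Consider an orbit with stabilizer $\Gal(L/K')$. The number of its members
fixed by $\sigma_\pp$ is $[K':K]$ if $\pp$ splits completely in $K'$, and is
zero otherwise. This is the number of primes of $K'$ above $\pp$ of relative
degree one. Only $O(\sqrt Q)$ primes of $K'$ of norm at most $Q$ have larger
relative degree. The formula follows from Landau's theorem for the finitely
many fields between $K$ and $L$.
\end{proof}

\begin{thebibliography}{99}

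\bibitem{BDN22} A. Bodin, P. D\`ebes and S. Najib, \emph{Polynomial equations
modulo prime numbers}, arXiv:2207.06033.

\bibitem{Bom74} E. Bombieri, \emph{Counting points on curves over finite
fields (d'apr\`es S. A. Stepanov)}, S\'eminaire Bourbaki, Exp.~430, Lecture
Notes in Math.~383, Springer, 1974, 234--241.

\bibitem{BR98} M. Branton and O. Ramar\'e, \emph{Nombres de racines d'un
polyn\^ome entier modulo $q$}, J. Th\'eor. Nombres Bordeaux \textbf{10}
(1998), 125--134.

\bibitem{Coh70} S. D. Cohen, \emph{The distribution of polynomials over finite
fields}, Acta Arith. \textbf{17} (1970), 255--271.

\bibitem{Gal71} P. X. Gallagher, \emph{A larger sieve}, Acta Arith.
\textbf{18} (1971), 77--81.

\bibitem{Kon79} S. V. Konyagin, \emph{On the number of solutions of an $n$th
degree congruence with one unknown}, Mat. Sb. \textbf{109(151)} (1979),
171--187.

\bibitem{MV07} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number
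Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem{Sch76} W. M. Schmidt, \emph{Equations over Finite Fields: An
Elementary Approach}, Lecture Notes in Math.~536, Springer, 1976.

\bibitem{Ser12} J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem{Sha15} X. Shao, \emph{Polynomial values modulo primes on average and
sharpness of the larger sieve}, Algebra Number Theory \textbf{9} (2015),
2325--2346; arXiv:1409.7160.

\bibitem{Ste69} S. A. Stepanov, \emph{On the number of points of a
hyperelliptic curve over a finite prime field}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{33} (1969), 1171--1181.

\bibitem{SV86} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and
curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986),
1--19.

\bibitem{Wal15} M. N. Walsh, \emph{Bounded rational points on curves}, Int.
Math. Res. Not. IMRN (2015), 5644--5658; arXiv:1308.0574.

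\end{thebibliography}

\end{document}
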